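\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wps}{\mathsf{WPS}}

\title{A Short Proof of Weighted EF1 and PO for\\ Any Fixed Number of Agent or Chore Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\arraystretch}{1.2}
\maketitle

\begin{abstract}
We consider the allocation of indivisible chores to agents with additive disutilities and unequal weights. Garg, Murhekar, and Qin proved that an allocation that is weighted envy-free up to one chore (wEF1) and fractionally Pareto-optimal (fPO) exists and can be found in polynomial time when there are three types of agents or two types of chores. We give a short proof of both results. The same proof gives polynomial-time algorithms for:
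\begin{itemize}[leftmargin=*]
\item Any fixed number of agent types, with arbitrary weights inside each type.
\item Any fixed number of chore types.
\end{itemize}
For three agent types, the algorithm sorts the chores in three ways and tries every way of cutting the three lists. Its analysis replaces all agents of one type by a single monotone set function, and uses Brouwer's fixed point theorem and one extremal choice.
\end{abstract}

\section{Introduction}
A basic question in fair division is whether indivisible items can be allocated in a way that is both fair and efficient. The usual fairness requirement is envy-freeness up to one item (EF1), and the usual efficiency requirements are Pareto-optimality (PO) and its fractional strengthening (fPO). For goods with additive values, EF1 is compatible with PO \cite{CKM19} and even with fPO \cite{BKV18}. When agents have unequal weights, the corresponding fairness notion is weighted EF1 (wEF1). It can be achieved by weighted picking sequences, both for goods \cite{CISZ21} and for chores \cite{WZZ23}.

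For chores, adding efficiency turned out to be harder, and the first results concerned structured instances, e.g., \cite{ALRS23,GMQ23,WZZ23}. Garg, Murhekar, and Qin \cite{GMQ24} gave polynomial-time algorithms for wEF1 and fPO with three types of agents and with two types of chores. Their algorithm for three agent types interleaves three kinds of chore transfers with two kinds of payment drops. Its analysis takes eight lemmas and ends in a nested case analysis over the history of the run. Two chore types require a different algorithm and a separate proof.

Mahara \cite{Mah26} later proved that wEF1 and fPO allocations of chores always exist. He combined the KKM lemma, which Igarashi and Meunier \cite{IM25} had brought to this area, with an iterative reallocation procedure. Barman and Verma \cite{BV25} simplified that procedure to an augmenting tree algorithm. For balanced allocations, Cookson, Shah, and Verma \cite{CSV26} replaced it by a price interlacing lemma. The algorithms obtained from this line of work are polynomial for a fixed number of \emph{agents} (see \cite{Mah26,Sha26}). They do not imply the theorems of \cite{GMQ24}, where the number of agents is unbounded. Teh \cite{Teh26} treats the incomparable case in which the chores outnumber the agents by a constant, and a preprint of Shah \cite{Sha26} shows that the unrestricted problem is PPAD-complete. As far as we know, the original proofs are still the only proofs of the two polynomial-time results. Table~\ref{tab:results} summarizes the situation.

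\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|}\hline
Instance & Earlier work & This paper\\\hline\hline
Three agent types & \cite{GMQ24} & Theorem~\ref{thm:agents}\\\hline
Any fixed number of agent types & ? & Theorem~\ref{thm:agents}\\\hline
Two chore types & \cite{GMQ24} & Theorem~\ref{thm:chores}\\\hline
Any fixed number of chore types & ? & Theorem~\ref{thm:chores}\\\hline
\end{tabular}
\caption{Polynomial-time algorithms for wEF1+fPO allocation of chores. A question mark means that we know of no earlier such algorithm.}\label{tab:results}
\end{table}

\subsection{Our Contributions}
We prove that, for every fixed $k$, a wEF1 and fPO allocation exists and can be computed in polynomial time for instances with
\begin{itemize}[leftmargin=*]
\item $k$ types of agents (Theorem~\ref{thm:agents}). The case $k=3$ is Theorem~1 of \cite{GMQ24}.
\item $k$ types of chores (Theorem~\ref{thm:chores}). The case $k=2$ is Theorem~2 of \cite{GMQ24}.
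\end{itemize}

\paragraph{Significance.} The main contribution is the simplicity of the proof. It assumes no result on fair division, and its only outside tools are Brouwer's theorem and basic linear programming. Unlike \cite{GMQ24}, it has no sequence of transfers and payment changes, so there are no invariants to maintain and no termination argument. It also simplifies the existence proofs of \cite{Mah26,BV25} for chores, whose conclusion it recovers by taking $k=n$. Their reallocation algorithms become a single extremal choice (Lemma~\ref{lem:forest}), and their parameter for keeping away from the boundary of the simplex is not needed.

\paragraph{Techniques.} We attach to each agent type a monotone function of the set of chores it receives, called its \emph{level}. Every agent of the type has weighted earning at least the level. After she drops her best-paid chore, her weighted earning is at most the level of the set with any one chore deleted. A whole type therefore behaves like one agent. A fixed point argument balances the $k$ levels up to one chore, and the balanced partition lies in an explicit list of polynomial size.

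Several ingredients come from earlier work. Running a weighted picking sequence inside each type is the idea of \cite{GMQ24}, and Lemma~\ref{lem:level} is our substitute for their Lemmas~3 and~4. The closed sets in Lemma~\ref{lem:fixed} are those of Mahara \cite{Mah26}, with levels in place of earnings, and their intersection property is a classical variant of the KKM lemma. Perturbing to get a forest and then passing to a limit follows \cite{Mah26,BV25}. The threshold in Lemma~\ref{lem:forest} is the analogue of the min--max price threshold of \cite{BV25}. Listing efficient allocations by cutting one sorted list per pair of agents is due to Br\^anzei and Sandomirskiy \cite{BS24}. What we add is the level function, the extremal argument, and a choice of coordinates in which payments stay positive on the whole simplex.

\section{Preliminaries}
There is a set $N=[n]$ of agents and a set $M=[m]$ of chores. Agent $i$ has a weight $w_i>0$ and an additive disutility function $d_i\ge0$. In statements about running time, all numbers are rational and the chores are listed explicitly. In a \emph{$k$-agent-type} instance, $N$ is partitioned into $k$ nonempty \emph{groups} $N_1,\dots,N_k$, and every agent in $N_g$ has the same disutility $c_{gj}$ for chore $j$. Weights within a group are arbitrary. In a \emph{$k$-chore-type} instance, $M$ is partitioned into $k$ nonempty classes, and each agent has equal disutility for all chores of a class.

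An \emph{allocation} $\x=(\x_1,\dots,\x_n)$ is a partition of $M$ into possibly empty bundles. A \emph{fractional allocation} may split each chore among the agents, and disutilities extend to it linearly.

\paragraph{Fairness and efficiency notions.} An allocation $\x$ is:
\begin{enumerate}[leftmargin=*]
\item \emph{wEF1} if, for all agents $i,i'$ with $\x_i\ne\emptyset$, some $j\in\x_i$ satisfies $d_i(\x_i\setminus j)/w_i\le d_i(\x_{i'})/w_{i'}$.
\item \emph{fPO} if no fractional allocation $\y$ has $d_i(\y_i)\le d_i(\x_i)$ for all $i$, with some inequality strict. This implies PO, which excludes only integral $\y$.
\end{enumerate}
Both properties can be tested in polynomial time. For fPO, solve the linear program that minimizes $\sum_i d_i(\y_i)$ over fractional allocations with $d_i(\y_i)\le d_i(\x_i)$ for all $i$, and check whether $\x$ is optimal.

We assume that $m\ge1$ and that \emph{all disutilities are positive}. Indeed, a chore of zero disutility to some agent can be set aside and given to her at the end. This changes nobody's disutility for her own bundle and lowers nobody's disutility for another bundle, so it preserves wEF1. It preserves fPO because a fractional improvement would restrict to an improvement on the remaining chores.

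\paragraph{Payments for chores.} Given payments $\p=(p_j)_{j\in M}$, write $\p(S)=\sum_{j\in S}p_j$. Let $\p_{-1}(S)$ be the payment for $S$ without its best-paid chore, with $\p_{-1}(\emptyset)=0$. For positive payments, an allocation $\x$ is \emph{on MPB} (minimum pain-per-buck) if each agent $i$ receives only chores $j$ that minimize $d_i(j)/p_j$. It is \emph{wpEF1} if $\p_{-1}(\x_i)/w_i\le\p(\x_{i'})/w_{i'}$ for all $i,i'$. The following criterion is standard and goes back to \cite{BKV18}.

\begin{lemma}\label{lem:market}
If $\x$ is on MPB and wpEF1 for some positive payments, then $\x$ is wEF1 and fPO.
\end{lemma}
\begin{proof}
Let $\rho_i=\min_j d_i(j)/p_j>0$. Then $d_i(j)\ge\rho_ip_j$ for all $j$, with equality for $j\in\x_i$. Multiplying the wpEF1 inequality by $\rho_i$ thus gives wEF1. Also, every fractional allocation $\y$ satisfies $\sum_i d_i(\y_i)/\rho_i\ge\p(M)$, with equality for $\x$. This gives fPO.
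\end{proof}

\section{wEF1 and fPO Allocations in $k$-Agent-Type Instances}\label{sec:agents}

\begin{theorem}\label{thm:agents}
Every $k$-agent-type instance has a wEF1 and fPO allocation. One can be computed in time $(m+1)^{k(k-1)/2}$ times a polynomial in the input size. In particular, this takes polynomial time for three agent types.
\end{theorem}

\subsection{Algorithm Description}
The algorithm divides the chores first among the groups and then within each group. In this section, a \emph{partition} is a tuple $(M_1,\dots,M_k)$ of disjoint, possibly empty sets with union $M$, where $M_g$ goes to group $g$.

\paragraph{Dividing within a group.} The \emph{weighted picking sequence} of $N_g$ gives each turn to the agent $i\in N_g$ whose number of earlier turns, divided by $w_i$, is smallest. Ties go to the smaller index. The allocation $\wps(N_g,S)$ hands out the chores of $S$ along this sequence, one per turn, in non-increasing order of $c_{gj}$.

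\paragraph{Dividing among the groups.} For each pair $g<h$, the \emph{$(g,h)$-list} consists of all chores in non-decreasing order of $c_{gj}/c_{hj}$, with the smaller index first in case of a tie. A partition is \emph{ordered} if, for all $g<h$, every chore of $M_g$ precedes every chore of $M_h$ in the $(g,h)$-list.

\begin{algorithm}[ht]
\caption{wEF1+fPO for $k$ agent types}\label{alg:agents}
\begin{algorithmic}[1]
\For{every way to cut each $(g,h)$-list into a prefix $P_{gh}$ and the remaining suffix $P_{hg}$}
\State $M_g\gets\{j\in M: j\in P_{gh}\text{ for all }h\ne g\}$ for each $g\in[k]$
\If{$M_1\cup\dots\cup M_k=M$}
\State $\x\gets\bigcup_g\wps(N_g,M_g)$
\If{$\x$ is wEF1 and fPO} \Return $\x$
\EndIf
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Each list has $m+1$ cuts, so Algorithm~\ref{alg:agents} runs within the stated time. The sets in Line~2 are disjoint, because $P_{gh}\cap P_{hg}=\emptyset$. The algorithm reaches every ordered partition unless it returns earlier. Indeed, cut each $(g,h)$-list between the parts of $g$ and $h$. The sets in Line~2 then contain the given parts, and being disjoint, they equal them. It remains to show that some ordered partition passes the test in Line~5.

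\subsection{Analysis of Algorithm~\ref{alg:agents}: Overview}\label{sec:overview}
\paragraph{Payments.} Let $\Delta=\{\alpha\in\R^k_{\ge0}:\sum_g\alpha_g=1\}$. Each $\alpha\in\Delta$ defines payments
\begin{equation}\label{eq:pay}
p_j=\Big(\max_{g\in[k]}\frac{\alpha_g}{c_{gj}}\Big)^{-1}.
\end{equation}
They are positive, depend continuously on $\alpha$ and $c$, and satisfy $c_{gj}\ge\alpha_gp_j$. Chore $j$ is \emph{tight} for group $g$ if $c_{gj}=\alpha_gp_j$. These pairs are the edges of the bipartite \emph{tight graph} on groups and chores. Every chore is tight for some group, and no chore is tight for a group with $\alpha_g=0$. A partition is \emph{tight} if each group receives only chores that are tight for it. Dividing such a partition within the groups gives an allocation on MPB.

\paragraph{Levels.} For $i\in N_g$, let $n_i(s)$ be the number of turns of $i$ among the first $s$ turns of her group's picking sequence, and put
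\[
\tau_g(s)=\min_{i\in N_g}\frac{n_i(s)}{w_i}.
\]
This function is non-decreasing and $\tau_g(0)=0$. For $S\subseteq M$, let $S^{>u}=\{j\in S:p_j>u\}$. Define the \emph{level} of $S$ for group $g$, and its level up to one chore, by
\[
L_g(S)=\int_0^\infty\tau_g\big(|S^{>u}|\big)\,du,
\qquad
L_g^-(S)=\min_{j\in S}L_g(S\setminus j),
\]
with $L_g^-(\emptyset)=0$. For example, if $N_g=\{i\}$ then $L_g(S)=\p(S)/w_i$. Levels are monotone in $S$, and $L_g(\emptyset)=0$. They are continuous in $\p$, since changing one payment by $\varepsilon$ changes the bounded integrand only on an interval of length $\varepsilon$. A partition is \emph{balanced} if
\[
L_g^-(M_g)\le L_h(M_h)\qquad\text{for all }g,h\in[k].
\]

The first lemma allows us to treat a group as one agent.

\begin{lemma}\label{lem:level}
Suppose all chores of $S$ are tight for $g$, and let $\x=\wps(N_g,S)$. Then every $i\in N_g$ satisfies $\p_{-1}(\x_i)/w_i\le L_g^-(S)$ and $L_g(S)\le\p(\x_i)/w_i$.
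\end{lemma}

The next two lemmas find the payments and the partition.

\begin{lemma}\label{lem:fixed}
There is an $\alpha\in\Delta$ at which, for each group $g$, some tight partition satisfies $L_g(M_g)=\min_hL_h(M_h)$.
\end{lemma}

\begin{lemma}\label{lem:forest}
If the tight graph at such an $\alpha$ is a forest, then some tight partition is balanced.
\end{lemma}

A perturbation removes the forest assumption and also makes the partition ordered.

\begin{lemma}\label{lem:ordered}
In every instance, some ordered partition is tight and balanced at some $\alpha\in\Delta$.
\end{lemma}

Take the partition of Lemma~\ref{lem:ordered} and let $\x=\bigcup_g\wps(N_g,M_g)$. This allocation is on MPB. It is also wpEF1, because for $i\in N_g$ and $i'\in N_h$, Lemma~\ref{lem:level} gives
\[
\frac{\p_{-1}(\x_i)}{w_i}\le L_g^-(M_g)\le L_h(M_h)\le\frac{\p(\x_{i'})}{w_{i'}}.
\]
By Lemma~\ref{lem:market}, $\x$ passes the test in Line~5. Theorem~\ref{thm:agents} follows.

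\subsection{Analysis of Algorithm~\ref{alg:agents}: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Assume $S\neq\emptyset$, as otherwise all terms vanish. Write $a^+=\max(a,0)$ and set $\tau_g(-1)=0$. For all $s\ge0$,
\begin{equation}\label{eq:turns}
\frac{(n_i(s)-1)^+}{w_i}\le\tau_g(s-1)
\qquad\text{and}\qquad
\tau_g(s)\le\frac{n_i(s)}{w_i}.
\end{equation}
The second inequality holds by definition, and the first is trivial if $n_i(s)=0$. Otherwise, let $s'\le s$ be the last of these turns taken by $i$. The picking rule gives $(n_i(s)-1)/w_i=\tau_g(s'-1)\le\tau_g(s-1)$.

On $S$, payments are proportional to disutilities, so the chores of $S^{>u}$ are handed out first. With $s=|S^{>u}|$, agent $i$ thus holds $n_i(s)$ chores that pay more than $u$, and $(n_i(s)-1)^+$ of them remain after her best-paid chore is removed. Moreover, $s-1\le|(S\setminus j)^{>u}|$ for every $j\in S$. Since $\p(T)=\int_0^\infty|T^{>u}|\,du$ for every set $T$, integrating \eqref{eq:turns} over $u$ gives $\p_{-1}(\x_i)/w_i\le L_g(S\setminus j)$ for every $j\in S$, and $L_g(S)\le\p(\x_i)/w_i$.
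\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
The case $k=1$ is trivial, so let $k\ge2$. Let $C_g$ be the set of $\alpha\in\Delta$ at which $g$ has the least level in some tight partition. It is closed, since each of the finitely many partitions contributes a set defined by equations and weak inequalities between continuous functions. The sets $C_g$ cover $\Delta$, since a tight partition always exists. If $\alpha_g=0$, then $g$ receives nothing and has level $0$, so $\alpha\in C_g$.

Let $\delta_g(\alpha)$ be the distance from $\alpha$ to $C_g$ in the maximum norm. Moving all the mass of coordinate $g$ to another coordinate gives a point of $C_g$, so $\delta_g(\alpha)\le\alpha_g$. Therefore
\[
\alpha\longmapsto\Big(\alpha_g-\delta_g(\alpha)+\frac1k\sum_{h}\delta_h(\alpha)\Big)_{g\in[k]}
\]
is a continuous map from $\Delta$ to itself. By Brouwer's theorem, every such map has a fixed point. At a fixed point all the $\delta_g$ are equal. One of them is zero because the $C_g$ cover $\Delta$, so the point lies in every $C_g$.
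\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $r$ be the maximum of $\min_hL_h(M_h)$ over all tight partitions. Let $F_g$ be the set of chores that are tight for $g$ alone. Group $g$ receives all of $F_g$ in every tight partition, including one in which its level is least. Hence $L_g(F_g)\le r$.

Root each tree of the tight graph at a group. Among the tight partitions in which all levels are at least $r$, choose one that maximizes $\sum_g|M_g|\cdot\operatorname{depth}(g)$. It suffices to show that $L_g^-(M_g)\le r$ for every $g$.

Suppose some $j\in M_g\setminus F_g$ is a child of $g$. Then $j$ has another neighbor $h$, which is a child of $j$. Moving $j$ from $g$ to $h$ keeps the partition tight, increases the sum, and can lower only the level of $g$. By our choice of partition, $L_g(M_g\setminus j)<r$. If there is no such $j$, then the only possible chore of $M_g\setminus F_g$ is the parent of $g$, and so $L_g^-(M_g)\le L_g(F_g)\le r$.
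\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ordered}]
For $0<t<1$, consider the disutilities $c^t_{gj}=c_{gj}\,t^{e_{gj}}$, where the exponents $e_{gj}=2^{gm+j}$ are distinct powers of two. For all $t$ close enough to $1$, the following two statements hold for $c^t$ at every $\alpha\in\Delta$.

\emph{The tight graph is a forest.} Split the edges of a tight cycle into its two alternating classes. The product of the $c^t_{gj}$ over either class equals the product of all $\alpha_g$ and $p_j$ on the cycle. This gives an equation $At^E=Bt^{E'}$, where $A,B>0$ and $E,E'$ depend only on the cycle. We have $E\ne E'$ by uniqueness of binary expansions, so at most one $t$ satisfies it. There are finitely many possible cycles, so only finitely many $t$ are excluded.

\emph{Every tight partition is ordered.} Let $g<h$. The perturbation multiplies $c_{gj}/c_{hj}$ by $(1/t)^{2^j(2^{hm}-2^{gm})}$. This factor increases strictly with $j$ and tends to $1$ as $t\to1$. So for $t$ close to $1$, the ratios $c^t_{gj}/c^t_{hj}$ increase strictly along the $(g,h)$-list of the original instance. If $j\in M_g$ and $j'\in M_h$ in a tight partition, then $\alpha_g,\alpha_h>0$ and
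\[
\frac{c^t_{gj}}{c^t_{hj}}\le\frac{\alpha_g}{\alpha_h}\le\frac{c^t_{gj'}}{c^t_{hj'}}.
\]
Hence $j$ precedes $j'$.

For each such $t$, Lemmas~\ref{lem:fixed} and~\ref{lem:forest} give an ordered partition that is tight and balanced for $c^t$ at some $\alpha^t\in\Delta$. There are finitely many partitions and $\Delta$ is compact. So along some sequence $t\to1$, the partition is constant and $\alpha^t$ converges to a point $\alpha$. Payments and levels are continuous, so this partition is tight and balanced for $c$ at $\alpha$.
\end{proof}

\section{wEF1+fPO for $k$-Chore-Type Instances}
Section~\ref{sec:agents} applies to any instance if we make each agent a group of her own. With few chore types, we can then search over payments instead of partitions.

\begin{theorem}\label{thm:chores}
For every fixed $k$, every $k$-chore-type instance has a wEF1 and fPO allocation, and one can be computed in polynomial time.
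\end{theorem}

\subsection{Algorithm Description}
Suppose there are $m_a\ge1$ chores of type $a\in[k]$, each of disutility $d_{ia}$ to agent $i$. We describe a bundle by its vector of counts $\z\in Z=\{0,\dots,m\}^k$, and use one payment $p_a$ per type. A \emph{proposal} is a pair $(\p,r)\in\R^{k+1}_{\ge0}$ with $\sum_ap_a=1$. Under a proposal, agent $i$ \emph{accepts} $\z$ if
\begin{align}
&d_{ia}p_b\le d_{ib}p_a\quad\text{for all types $a,b$ with $z_a>0$, and}\label{eq:acc1}\\
&\p_{-1}(\z)\le w_ir\le\p(\z).\label{eq:acc2}
\end{align}
The proposal is \emph{feasible} if there is an allocation in which every agent accepts her bundle. Dynamic programming decides this in polynomial time. Let $R_0=\{\mathbf 0\}$, and let $R_i$ consist of the vectors of $Z$ that are the sum of a vector of $R_{i-1}$ and a bundle accepted by $i$. The proposal is feasible exactly when $(m_1,\dots,m_k)\in R_n$, and backtracking recovers the allocation.

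Let $\mathcal E$ be the following family of at most $n(k^2+(m+1)^k)$ linear equations in $(\p,r)$:
\[
d_{ia}p_b=d_{ib}p_a\quad(i\in N,\ a,b\in[k]),
\qquad\qquad
\p(\z)=w_ir\quad(i\in N,\ \z\in Z).
\]
The algorithm takes every set of $k$ equations from $\mathcal E$ and adds $\sum_ap_a=1$. If the system has a unique solution and this is a feasible proposal, it returns the corresponding allocation. For fixed $k$, this takes polynomial time.

\subsection{Analysis of the Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:chores}]
A feasible proposal has positive payments: to see that $p_a>0$, apply \eqref{eq:acc1} to an agent who holds a chore of type $a$ and to a type $b$ with $p_b>0$. Its allocation is thus on MPB by \eqref{eq:acc1} and wpEF1 by \eqref{eq:acc2}. By Lemma~\ref{lem:market}, any output is wEF1 and fPO.

To see that there is an output, apply Section~\ref{sec:overview} with $n$ singleton groups. It gives an allocation $\x$ that is on MPB and wpEF1 for payments of the form \eqref{eq:pay}. These payments are equal on chores of the same type, and we rescale them so that $\sum_ap_a=1$. Let $\x'_i$ be $\x_i$ without a best-paid chore, or the empty bundle if $\x_i$ is empty. Keeping these bundles fixed, let $Q$ be the set of all proposals that satisfy, for every $i$, condition \eqref{eq:acc1} with $\z=\x_i$ and
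\[
\p(\x'_i)\le w_ir\le\p(\x_i).
\]
Then $Q$ is a bounded polyhedron. It contains the rescaled payments with $r=\min_i\p(\x_i)/w_i$, so it has a vertex. All its points are feasible proposals, since $\p_{-1}(\x_i)\le\p(\x'_i)$.

A vertex of $Q$ is the unique solution of $\sum_ap_a=1$ and $k$ further constraints holding with equality. None of these is $p_a=0$, because feasible proposals have positive payments. All other constraints give equations in $\mathcal E$, with $r=0$ being the case $\z=\mathbf 0$. So the vertex is among the proposals the algorithm tries.
\end{proof}

\section{Discussion}
We gave one short argument for both theorems of \cite{GMQ24}, and it extends them to any fixed number of types. The algorithms of \cite{GMQ24} have purely combinatorial analyses, while ours search a list whose success is guaranteed by a fixed point. We do not claim a better running time for three agent types or two chore types.

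The picking sequence matters only in Lemma~\ref{lem:level}. Lemmas~\ref{lem:fixed}--\ref{lem:ordered} use only that levels are monotone, continuous in the payments, and zero on the empty set, so they may apply to other rules for dividing chores within a group. By \cite{Sha26}, a running time that is also polynomial in $k$ would give polynomial-time algorithms for all of PPAD. We leave open whether time $f(k)$ times a fixed polynomial in the input size is possible.

\end{document}
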